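\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{Remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\im}{Im}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\va}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\en}{\mathsf e}
\newcommand{\n}{\mathbf n}
\newcommand{\ls}{\lesssim}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\av}[1]{\langle#1\rangle}

\begin{document}
\title[Navier-Stokes-Poisson equations with random doping]{Sharp time decay for the Navier-Stokes-Poisson equations with random doping profile}
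\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the compressible Navier-Stokes-Poisson equations in $\R^3$ with doping profiles that are large and have no limit at infinity. For randomly placed dopants we prove that, almost surely, localized perturbations of the steady state decay like $\exp(-ct^{3/5})$, and that the exponent $3/5$ is optimal. The upper bound also holds for arbitrarily large suitable weak solutions when $\gamma\ge3$. For an arbitrary smooth bounded profile and $\gamma>3/2$, we give a necessary and sufficient condition for the uniform exponential decay of large weak solutions.
\end{abstract}

\maketitle

\section{Introduction}

A viscous gas of electrons moving through a fixed background of ions is modeled by the compressible Navier-Stokes-Poisson equations
\begin{equation}\label{NSP}
\begin{cases}
\pa_t\rho+\diver(\rho u)=0,\\
\pa_t(\rho u)+\diver(\rho u\otimes u)+\na p(\rho)-Lu=\rho\na\phi,\\
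\Delta\phi=\rho-b,
\end{cases}\qquad t>0,\ x\in\R^3.
\end{equation}
The unknowns are the density $\rho$, the velocity $u$ and the potential $\phi$. The viscous operator is $L=\mu\Delta+(\mu+\mu')\na\diver$, with $\mu>0$ and $\mu'+\frac23\mu\ge0$. The pressure $p$ is smooth on $(0,\infty)$, and
\begin{equation}\label{pressure}
p(0+)=0,\qquad c\rho^{\gamma-1}\le p'(\rho)\le C\rho^{\gamma-1}\quad\text{for some }\gamma>3/2.
\end{equation}
Of the doping profile $b$ we ask only that
\begin{equation}\label{doping}
b\in C_b^\infty(\R^3),\qquad 0<b_-\le b(x)\le b_+,
\end{equation}
where $C_b^\infty$ means that all derivatives are bounded.

For constant $b$, small solutions decay algebraically, and the optimal rates were found in \cite{LMZ,W}. Tan, Wang and Wang \cite{TWW} took up non-flat profiles converging to a constant at infinity. They obtained global classical solutions for large profiles, and algebraic decay when the variation of the profile is small. Exponential decay is known in bounded domains, where Poincar\'e's inequality is available. See \cite{LZ,WZ} for \eqref{NSP} with large doping, and \cite{FZZ,KPX,SX} for large weak solutions of the Navier-Stokes equations. Exterior domains and the half-space are treated in \cite{DL,LWZ}, and the rates in \cite{LWZ} are again algebraic.

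The whole space decay results above regard the doping as a perturbation of a constant. In a doped crystal, however, the dopants have positive density and are placed at random. Andreev, Kivelson and Spivak \cite{AKS} argued on physical grounds that such a background gives a viscous electron fluid a nonzero resistivity, although the equations contain no friction term. In this paper we determine the relaxation law that this mechanism produces. We do not know of an earlier decay result for \eqref{NSP} with a random profile.

Our model of random doping is
\begin{equation}\label{random}
b(x)=\bar b+\sum_{z\in\Z^3}X_z\,\varphi(x-z).
\end{equation}
Here $\bar b>0$, the function $\varphi\in C_c^\infty(B_{1/2})$ is nonnegative, nonzero and of any size, and the $X_z\in\{0,1\}$ are independent with $\mathbb P(X_z=1)=q\in(0,1)$. The steady state solves
\begin{equation}\label{state}
\na p(\rho_s)=\rho_s\na\phi_s,\qquad\Delta\phi_s=\rho_s-b,
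\end{equation}
and it is constructed in Proposition \ref{steady}.

\smallskip
\noindent\textbf{Notations.} We write $\int f=\int_{\R^3}f\,dx$, $\norm{\cdot}_r=\norm{\cdot}_{L^r(\R^3)}$, $\av x=(1+|x|^2)^{1/2}$ and $Q=\na\Delta^{-1}\diver$. The symbols $\ls$ and $\simeq$ hide constants that may depend on $b,p,\mu,\mu'$ and on the bound $M$ for the data. We set
\begin{gather*}
\varrho=\rho-\rho_s,\qquad m=\rho u,\qquad E=\na\Phi=\na(\phi-\phi_s),\qquad h(\rho)=\int_0^\rho\frac{p'(y)}y\,dy,\qquad a=h'(\rho_s),\\
H=\int_{\rho_s}^\rho\big(h(y)-h(\rho_s)\big)\,dy,\qquad \en=\tfrac12\rho|u|^2+H+\tfrac12|E|^2,\qquad\E(t)=\int\en(t).
\end{gather*}

A \emph{weak solution} has $\rho\ge0$, $u\in L^2_{\rm loc}([0,\infty);H^1)$ and $\Phi(t)\in L^6$. It satisfies \eqref{NSP} and attains its initial data in the sense of distributions. The continuity equation holds in renormalized form for all $\beta(\rho)$ with $\beta\in C^1[0,\infty)$ constant near infinity. Finally, $\E(0)<\infty$ and
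\begin{equation}\label{EI}
\E(t)+\mu\int_{t'}^t\norm{\na u}_2^2\,d\tau\le\E(t')\quad\text{for a.e. }t>t'
\end{equation}
holds with $t'=0$. If \eqref{EI} also holds for a.e. $t'>0$, we speak of the \emph{strong energy inequality}. When $\gamma\ge3$, we call a weak solution \emph{suitable} if it satisfies the strong energy inequality and, for $0\le\psi\in C_c^\infty(\R^3)$ and a.e. $t$,
\begin{equation}\label{LEI}
\int\psi\en(t)+\mu\int_0^t\!\!\int\psi|\na u|^2\le\int\psi\en(0)+\int_0^t\!\!\int\big(J\cdot\na\psi+\psi E\cdot(m-Qm)\big),
\end{equation}
where $J=m\big(\frac12|u|^2+h(\rho)-h(\rho_s)\big)-\frac\mu2\na|u|^2-(\mu+\mu')u\diver u$. This is the local energy balance of \eqref{NSP}. Its terms are finite by Lemma \ref{flux}.

Classical solutions are supplied by the following variant of \cite[Theorem 1.1]{TWW}.

\begin{Proposition}\label{classical}
Assume \eqref{doping}, let $k\ge3$, and put $\N=\norm{(\varrho,u)}_{H^k}^2+\norm E_2^2$. There is $\eps_0>0$ such that data with $\N(0)\le\eps_0$ generate a unique global classical solution. It satisfies \eqref{EI} for all $t'$, \eqref{LEI}, $b_-/2\le\rho\le2b_+$, and
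\begin{equation}\label{transfer}
\N(t)\ls e^{-ct}\N(0)+\int_0^te^{-c(t-\tau)}\E(\tau)\,d\tau\ls\N(0).
\end{equation}
\end{Proposition}

For these solutions we may change $p$ outside $[b_-/2,2b_+]$. Hence any smooth pressure with $p'>0$ is allowed, and we may regard the solutions as suitable with $\gamma=3$.

Our first main result gives the decay law for random doping.

\begin{theorem}\label{main}
For almost every profile \eqref{random} and all $M,\vartheta>0$, there are $c,C>0$ with the following properties.
\begin{enumerate}
\item[(i)] Every weak solution with $\E(0)\le M$ satisfies
\begin{equation}\label{ILED}
\int_0^\infty\!\!\int\frac{\en(t,x)}{\log^{2/3}(2+|x|)}\,dx\,dt\le C\E(0).
\end{equation}
\item[(ii)] If $\gamma\ge3$, every suitable weak solution with $\int\av x^\vartheta\en(0)\le M$ satisfies
\begin{equation}\label{upper}
\E(t)\le C\exp(-ct^{3/5})\quad\text{for a.e. }t>0.
\end{equation}
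\item[(iii)] Let $\mathcal D$ be the set of data with $\N(0)\le\eps_0$ and $\int\av x^\vartheta\en(0)\le M$. The corresponding classical solutions satisfy, for all $t\ge C$,
\begin{equation}\label{twosided}
\exp(-Ct^{3/5})\le\sup_{\mathcal D}\N(t)\le\exp(-ct^{3/5}).
\end{equation}
The same bounds hold for $\E(t)$.
\end{enumerate}
\end{theorem}

\begin{Remark}
The decay is faster than any power of $t$, however dilute or weak the dopants are. The exponent is that of Donsker and Varadhan \cite{DV} for Brownian motion among random traps, and it comes from a similar balance. A region of radius $R$ without dopants occurs at distance $\exp(CR^3)$, and a vortex in it decays like $\exp(-Ct/R^2)$. The lower bound in \eqref{twosided} concerns the worst datum in $\mathcal D$. We do not claim it for a fixed compactly supported datum.
\end{Remark}

Our second main result characterizes exponential decay among all profiles. Consider the condition that, for some $R_0,c_0>0$,
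\begin{equation}\label{G}
\int_{B_{R_0}(z)}|\n\cdot\na b|^2\,dx\ge c_0\quad\text{for all unit vectors }\n\text{ and all }z\in\Z^3.
\end{equation}

\begin{theorem}\label{criterion}
Assume \eqref{pressure}--\eqref{doping}, and let $M>0$.
\begin{enumerate}
\item[(i)] If \eqref{G} holds, every weak solution with $\E(0)\le M$ satisfies $\int_0^\infty\E\,dt\le C\E(0)$. If it obeys the strong energy inequality, then $\E(t)\le Ce^{-ct}\E(0)$ for a.e. $t$.
\item[(ii)] If \eqref{G} fails, there is no uniform decay at all. For any $T,\eps>0$ there is a datum $(\rho_s,u_0)$ with $u_0\in C_c^\infty$ and $\E(0)=M$ such that every weak solution starting from it has $\E(t)\ge(1-\eps)M$ for a.e. $t\le T$. For small $M$ this datum can be taken with $\N(0)\le\eps_0$.
\end{enumerate}
\end{theorem}

\begin{Remark}
Condition \eqref{G} holds, for instance, for any arrangement of disjoint copies of $\varphi$ with bounded gaps. It fails if $b$ has a limit at infinity, and it fails almost surely for \eqref{random}.
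\end{Remark}

\begin{Remark}
The statements on large solutions allow vacuum and unbounded density. They apply to every solution in the stated class, but we do not construct such solutions; see \cite{L,FNP} for the general theory. In particular, the existence of suitable solutions for all large data is not proved here. Theorem \ref{main}(iii) involves no existence assumption.
\end{Remark}

Both theorems rest on one nonlinear estimate, Proposition \ref{key}, which bounds a weighted energy by the viscous dissipation. Suppose that $\na u$ is small. Debye screening then makes the time averages of $\varrho$ small, and the continuity equation does the same for $u\cdot\na\rho_s$. Thus each dopant pins the velocity. The Coulomb field is nonlocal, so the weight describing the holes between dopants must be a Muckenhoupt weight. We build it from a maximal function. For large data we add a compactness argument in the spirit of \cite{FP}.

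Two further difficulties arise in Theorem \ref{main}. First, the Coulomb field could a priori carry energy to distance $e^{Ct}$ in time $t$, which would only give the exponent $1/3$. We show that its flux is absorbed by the dissipation. Second, the lower bound must hold up to time $R^5$, far beyond the lifetime $R^2$ of an approximate eigenfunction, and the linearized operator is not normal. We show that near the origin its resolvent is the Stieltjes transform of a positive measure, up to a holomorphic error.

Section \ref{s2} deals with the steady state, and Section \ref{s3} contains the energy estimates. Theorems \ref{main} and \ref{criterion} are proved in Sections \ref{s4} and \ref{s5}. The Appendix contains the facts on weights and the other tools that we use.

\section{Steady state}\label{s2}

Throughout, $\mathcal A=-\Delta+1/a$ and $\pa_\n=\n\cdot\na$.

\begin{Proposition}\label{steady}
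Problem \eqref{state} has a unique solution with $\rho_s$ bounded above and away from zero, normalized by $\phi_s=h(\rho_s)$. It satisfies $\rho_s\in C_b^\infty$, $b_-\le\rho_s\le b_+$ and
\begin{equation}\label{screen}
\mathcal A\,\pa_\n\phi_s=\pa_\n b,\qquad|\pa_\n\rho_s(x)|\ls\int\frac{e^{-c|x-y|}}{|x-y|}|\pa_\n b(y)|\,dy.
\end{equation}
\end{Proposition}
\begin{proof}
We must solve $\Delta\phi_s=h^{-1}(\phi_s)-b$. For large $\Lambda$, the map $\phi\mapsto(\Lambda-\Delta)^{-1}(\Lambda\phi-h^{-1}(\phi)+b)$ preserves the set of continuous functions with values in $[h(b_-),h(b_+)]$, and it is a contraction in $L^\infty$. The same is true for any larger compact interval in $(0,\infty)$, which gives uniqueness. Interior elliptic estimates give the regularity. Differentiating the equation yields the identity in \eqref{screen}. The inequality follows by comparing $\mathcal A$ with $c^2-\Delta$, where $c^2=\inf(1/a)$.
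\end{proof}

Let $S=\{|\varrho|>b_-/2\}$ and $\Pi=p(\rho)-p(\rho_s)-p'(\rho_s)\varrho$. By \eqref{pressure},
\begin{equation}\label{Hsize}
H\simeq\varrho^2\ \text{ off }S,\qquad H\simeq1+\rho^\gamma\ \text{ on }S,\qquad|\Pi|\ls H.
\end{equation}
We next show that there is no other static state of finite energy, even with vacuum.

\begin{lemma}\label{static}
Suppose that $\rho\ge0$, $\Phi\in L^6$, $\int(H+|\na\Phi|^2)<\infty$, $\Delta\Phi=\varrho$ and $\na p(\rho)=\rho\na(\phi_s+\Phi)$. Then $\rho=\rho_s$ and $\Phi=0$.
\end{lemma}
\begin{proof}
We bootstrap in uniformly local spaces, using the two equations and Sobolev's inequality. From $\rho\in L^{3/2}$ we get $E\in L^3$, $p(\rho)\in W^{1,1}$ and $\rho\in L^{9/4}$. This gives $E\in L^9$, $p(\rho)\in W^{1,9/5}$ and $\rho\in L^{27/4}$. Then $E\in L^\infty$, and $\rho$ is bounded and uniformly H\"older continuous. Hence $\phi=\phi_s+\Phi\in C^2$, and $\varrho,\Phi\to0$ at infinity. Moreover, $h(\rho)-\phi$ is locally constant on $\{\rho>0\}$.

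Suppose that the compact set $V=\{\rho=0\}$ is nonempty, and let $x_0$ minimize $\phi$ over $V$. For $x\notin V$, let $y$ be the first point of $V$ on the segment from $x$ to $x_0$. Then $\phi(x)=\phi(y)+h(\rho(x))>\phi(x_0)$. So $x_0$ is a global minimum of $\phi$, which contradicts $\Delta\phi(x_0)=-b(x_0)<0$. Thus there is no vacuum, and $h(\rho)-h(\rho_s)=\Phi$. Now $\Delta\Phi$ has the sign of $\Phi$, and the maximum principle gives $\Phi=0$.
\end{proof}

Fix $R_0,c_0>0$, and call $z\in\Z^3$ a \emph{pin} if the inequality in \eqref{G} holds at $z$ for all $\n$. A \emph{lattice cube} is a cube made of cells $z+[0,1)^3$. We call a weight $\omega$ \emph{admissible} if the following conditions hold.
\begin{itemize}
\item $\omega$ is tempered in the sense of the Appendix, and $\omega^{-2}\in A_1$.
\item $\R^3$ is partitioned into lattice cubes, in each of which at least a fixed positive fraction of the sites are pins.
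\item The side $r(x)$ of the cube containing $x$ satisfies $r(x)\ls\av x$ and $\omega\le r^{-2}$ a.e.
\end{itemize}
We then put
\[
w=\av x^\alpha,\qquad W=w\omega,\qquad0\le\alpha\le1.
\]
Since $1/W$ is the geometric mean of the $A_1$ weights $w^{-2}$ and $\omega^{-2}$, the weight $W$ is tempered and in $A_2$, uniformly in $\alpha$. \emph{All constants in Sections \ref{s2}--\ref{s3} are independent of $\alpha$.} The weighted Sobolev norms $\norm\cdot_{k,W}$ are defined in \eqref{norm}.

\begin{lemma}\label{poincare}
If $\omega$ is admissible, then vector fields $V\in H^1_{\rm loc}$ satisfy
\[
\norm V_{0,W}\ls\norm{\na V}_{0,w}+\norm{V\cdot\na\rho_s}_{-4,W}.
\]
\end{lemma}
\begin{proof}
Let $z$ be a pin. Take a translate $\psi_z\in C_c^\infty(B_{R_0+2}(z))$ of a fixed cutoff, with $\psi_z\ge1_{B_{R_0}(z)}$, and put $\Theta_z=a\mathcal A(\psi_z\na b)$. By \eqref{screen}, for every unit vector $\n$,
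\[
\n\cdot\int(\pa_\n\rho_s)\Theta_z=\int\psi_z|\pa_\n b|^2\ge c_0.
\]
Apply this in the direction of the mean of $V$ over the cell of $z$. Poincar\'e's inequality gives
\[
\norm V_{L^2(z+[0,1)^3)}\ls\Big|\int(V\cdot\na\rho_s)\Theta_z\Big|+\norm{\na V}_{L^2(B_{R_0+2}(z))}.
\]
Let $\mathcal P$ be the union of the cells of the pins. Summing over the pins, we see that $\norm V_{L^2(\mathcal P,W)}$ obeys the asserted bound.

Now let $\mathcal C$ be a cube of the partition, and let $V_{\mathcal C}$ be the mean of $V$ over it. The weight $w$ is comparable to a constant on $\mathcal C$, and $\omega\le r^{-2}$. Hence $\int_{\mathcal C}W|V-V_{\mathcal C}|^2\ls\int_{\mathcal C}w|\na V|^2$. Since $W\in A_2$, we also have $\int_{\mathcal C}W\ls\int_{\mathcal C\cap\mathcal P}W$. Therefore
\[
\int_{\mathcal C}W|V|^2\ls\int_{\mathcal C}w|\na V|^2+\int_{\mathcal C\cap\mathcal P}W|V|^2,
\]
and we sum over $\mathcal C$.
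\end{proof}

\section{Energy estimates with large doping profile}\label{s3}

The main estimate of the paper is the following. We write $\E_\alpha(t)=\int w\en(t)$.

\begin{Proposition}\label{key}
Let $\omega$ be admissible. Every weak solution with $\E(0)\le M$ satisfies
\begin{equation}\label{keyest}
\int_{T_0}^{T_1}\!\!\int w\omega\,\en\le C\Big(\int_{T_0}^{T_1}\!\!\int w|\na u|^2+\esssup_{(T_0,T_1)}\E_\alpha\Big),
\end{equation}
with $C$ independent of $0\le T_0<T_1$ and of $\alpha\in[0,1]$.
\end{Proposition}

We may assume that the right-hand side is finite. With $v=m/\rho_s$, the system \eqref{NSP} takes the form
\begin{equation}\label{per}
\begin{cases}
\pa_tE=-Q(\rho_sv),\qquad\varrho=\diver E,\\
\pa_tv+\na(a\varrho)-E=f:=\rho_s^{-1}\big(Lu-\diver(m\otimes u)-\na\Pi+\varrho E\big).
\end{cases}
\end{equation}
For balls $B_R$ with a common, arbitrary center, put $\va_R(t)=(\int_{B_R}\en)^{1/2}\le\sqrt M$. By \eqref{Hsize}, H\"older's inequality and interior estimates for $\Delta\Phi=\varrho$, we have for fixed $R$
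\begin{equation}\label{local}
\norm\rho_{L^\gamma(B_R)}\ls1,\qquad\norm\varrho_{L^{3/2}(B_R)}+\norm m_{L^{6/5}(B_R)}\ls\va_R,\qquad\norm E_{W^{1,3/2}(B_R)}\ls\va_{R+1}.
\end{equation}
In particular $\norm{\varrho E}_{L^1(B_R)}\ls\va_{R+1}^2$.

Let $\eta_\kappa=\kappa^3\eta_1(\kappa\,\cdot)$ be a nonnegative radial mollifier supported in $B_{1/\kappa}$. Since $|S|\ls M$, we can fix $\eta=\eta_{\kappa_0}$ with $\kappa_0$ so small that $\eta*(\rho/\rho_s)\ge c>0$. If $\bar u(x)$ is the mean of $u$ over $B=B_{1/\kappa_0}(x)$, then $|\eta*v-\bar u\,\eta*(\rho/\rho_s)|\ls\norm{\na u}_{L^2(B)}$ by \eqref{local}. Hence, for every tempered weight $W$,
\begin{equation}\label{uH1}
\norm u_{1,W}^2\ls\norm{\eta*v}_{0,W}^2+\norm{\na u}_{0,W}^2\ls\int W(\en+|\na u|^2).
\end{equation}

Below, $I^*\subset(T_0,T_1)$ is an open interval of length $3\tau$, $I$ is its middle third, and
\[
\sigma=\sup_{x_0\in\R^3}\int_{I^*}\!\int_{B_1(x_0)}(\en+|u|^2).
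\]

\subsection{Estimates on a short time interval}

We begin with the low frequencies. The next lemma fixes $\tau$ for the rest of the section.

\begin{lemma}\label{low}
There is $\tau\in(0,1)$ such that
\[
\int_{I^*}\big(\norm u_{1,W}^2+\norm E_{-4,W}^2\big)\,dt\ls N^2:=\int_{I^*}\!\int w|\na u|^2+\sigma\int_{I^*}\!\int W(\en+|u|^2).
\]
\end{lemma}
\begin{proof}
Write $\av g_\chi=\int_{I^*}\chi g\,dt$. Let $g$ be one of $\varrho u$, $m\otimes u$, $\Pi$, $\varrho E$. By \eqref{Hsize} and \eqref{local}, $\int_{B_2}|g|\ls\int_{B_3}(\en+|u|^2)$. Since $L^1\subset H^{-2}$, for $|\chi|\le1$ we get
\[
\norm{\av g_\chi}_{-2,W}^2\ls\sum_zW(z)\Big(\int_{I^*}\!\int_{B_2(z)}|g|\Big)^2\ls N^2.
\]
As $v-u=\varrho u/\rho_s$ and $W\le w$, it follows that
\begin{equation}\label{force}
\norm{\av f_\chi}_{-3,W}+\norm{\av{v-u}_\chi}_{-2,W}+\norm{\na\av u_\chi}_{0,w}+\norm{\na\av v_\chi}_{-3,W}\ls N,
\end{equation}
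uniformly in $\tau<1$ and $|\chi|\le1$.

Next let $\chi\in C_c^\infty(I^*)$. The divergence of the momentum equation, the continuity equation, and the momentum equation give, in this order,
\begin{align*}
\mathcal A(a\av\varrho_\chi)&=-\diver\av v_{\chi'}-\diver\av f_\chi,\\
\av u_\chi\cdot\na\rho_s&=\av\varrho_{\chi'}-\rho_s\diver\av u_\chi-\diver\av{\varrho u}_\chi,\\
\av E_\chi&=-\av v_{\chi'}+\na(a\av\varrho_\chi)-\av f_\chi.
\end{align*}
By \eqref{force} and Lemma \ref{A1}, the first identity gives $\norm{\av\varrho_\chi}_{-2,W}\le C_\chi N$ for every $\chi$. The second identity and Lemma \ref{poincare} then bound $\av u_\chi$, and hence $\av v_\chi$. The third bounds $\av E_\chi$. Thus
\begin{equation}\label{avg}
\norm{\av v_\chi}_{-2,W}+\norm{\av E_\chi}_{-4,W}\le C_\chi N.
\end{equation}

Finally let $Y=(\eta*v,E)$, with the norm $|Y|=\norm{\eta*v}_{0,W}+\norm E_{-4,W}$, and let $Y_*=\esssup_{I^*}|Y|<\infty$. Integrate \eqref{per} over $(t',t)\subset I^*$, and take $\chi=1_{(t',t)}$ in \eqref{force}. By Lemma \ref{A1},
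\begin{align*}
\norm{E(t)-E(t')}_{-4,W}&\ls\norm{\eta*\av v_\chi}_{0,W}+\norm{\na\av v_\chi}_{-4,W}\ls\tau Y_*+N,\\
\norm{\eta*(v(t)-v(t'))}_{0,W}&\ls\norm{\av E_\chi}_{-4,W}+\norm{\av f_\chi}_{-3,W}\ls\tau Y_*+N.
\end{align*}
Choose $\tau$ small, and then fix $0\le\chi\in C_c^\infty(I^*)$ with integral one. We obtain $Y_*\le|\av Y_\chi|+\frac12Y_*+CN$. So $Y_*\ls N$ by \eqref{avg}, and \eqref{uH1} completes the proof.
\end{proof}

We turn to the pressure. From now on $\chi\in C_c^\infty(\R)$ is fixed, with $\chi\ge1_I$ and $\{\chi>0\}=I^*$. We let $\zeta$ be the cutoff of the Appendix, translated to the center of the balls $B_R$.

\begin{lemma}\label{press}
Let $K\ge p(2b_+)$ and $\kappa\ge1$. Put $\beta=\min\{p(\rho),K\}$ and $F=\zeta(\beta-p(\rho_s))$. Then
\begin{multline}\label{pressest}
\int\chi\Big\{\norm{F-\eta_\kappa*F}_2^2+\int\zeta^2(p(\rho)-K)_+(K-\eta_\kappa*\beta)\Big\}\,dt\\
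\le C_K\int_{I^*}\big(\kappa^{-1/2}\va_3^2+\kappa^{1/2}\norm u_{H^1(B_2)}^2\big)\,dt.
\end{multline}
\end{lemma}
\begin{proof}
Put $U=\norm u_{H^1(B_2)}$ and $P=p(\rho)-p(\rho_s)$. Note that $\norm F_2\ls\va_3$ and $\norm F_\infty\ls1$. Approximating $\min\{p,K\}$ by $C^1$ functions in the renormalized equation, we obtain
\begin{equation}\label{ren}
\pa_t\beta+\diver(\beta u)=g,\qquad|g|\ls|\diver u|.
\end{equation}
Let $\mathcal R_\kappa F=\na\Delta^{-1}(F-\eta_\kappa*F)$. By Newton's theorem, the kernel of $\mathcal R_\kappa$ is bounded by $C|x|^{-2}1_{|x|\le1/\kappa}$. Also, $\mathcal R_\kappa:L^r\to W^{1,r}$ is bounded uniformly in $\kappa$ for $1<r<\infty$. So $\Psi=\zeta\mathcal R_\kappa F$ satisfies, for $1<r<\infty$,
\[
\norm\Psi_\infty\ls\kappa^{-1},\quad\norm\Psi_3\ls\kappa^{-1/2}\va_3,\quad\norm\Psi_{H^1}\ls\va_3,\quad\norm{\na\Psi}_r\ls1,\quad\norm{\pa_t\Psi}_6\ls U.
\]
The last bound uses \eqref{ren}. We test
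\begin{equation}\label{mom}
\pa_tm+\diver(m\otimes u)+\na P-Lu=\varrho\na\phi_s+\rho_sE+\varrho E
\end{equation}
with $\chi\Psi$. This is justified by first mollifying $F$ in $x$, which preserves all these bounds.

Since $\norm m_{L^{6/5}(B_2)}\ls U$, the time derivative and the viscous term contribute $O(U\va_3+U^2)$. The convective term is $O(U^2)$, by taking $1/r=2/3-1/\gamma>0$. By \eqref{local} and $|P|\ls|\varrho|+H$, the right-hand side of \eqref{mom} and the term $\int P\na\zeta\cdot\mathcal R_\kappa F$ are $O(\kappa^{-1/2}\va_3^2)$. Therefore $\iint\chi\zeta P(F-\eta_\kappa*F)$ is bounded by the right-hand side of \eqref{pressest}.

Now split $\zeta P=F+\zeta(p(\rho)-K)_+$. Since $0\le1-\hat\eta_\kappa\le2$,
\[
\int F(F-\eta_\kappa*F)\ge\tfrac12\norm{F-\eta_\kappa*F}_2^2.
\]
Where $p(\rho)>K$, we have $F-\eta_\kappa*F=\zeta(K-\eta_\kappa*\beta)+O(\kappa^{-1})$. Since $\int\zeta(p(\rho)-K)_+\ls\va_3^2$, the error is again acceptable.
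\end{proof}

Both terms on the left of \eqref{pressest} are nonnegative. We use this to bound the energy by its low frequency part.

\begin{lemma}\label{high}
For every $\eps>0$,
\[
\int_I\!\int W\en\le\eps\int_{I^*}\!\int W\en+C_\eps\int_{I^*}\big(\norm u_{1,W}^2+\norm E_{-4,W}^2\big)\,dt.
\]
\end{lemma}
\begin{proof}
Call a function of $t$ \emph{controlled} if, for every $\eps>0$, its integral over $I$ is at most
\[
\eps\int_{I^*}\va_3^2\,dt+C_\eps\int_{I^*}\big(\norm u_{H^1(B_2)}^2+\norm E_{H^{-4}(B_2)}^2\big)\,dt.
\]
It suffices to show that $\int_{B_1}\en$ is controlled, uniformly in the center. We can then sum over the centers $z\in\Z^3$ with the weights $W(z)$.

The kinetic energy is controlled by \eqref{local}. So is $\norm E_{L^2(B_2)}^2$, by \eqref{local} and Ehrling's lemma, since $W^{1,3/2}(B_2)\subset L^2(B_2)$ is compact.

Take $K=p(2b_+)$, so that $\zeta^2H\ls F^2+\zeta^2(p(\rho)-K)_+$ and $F^2\ls\zeta\varrho F$. Write $F=F'+\eta_\kappa*F$. In the term with $F'$ we split $\varrho$ on and off $S$, and use $\norm{F'}_3\ls\norm{F'}_2^{2/3}$. In the other term we use $\varrho=\diver E$ and integrate by parts. This gives
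\[
\norm F_2^2\ls\va_3\norm{F'}_2+\va_3^{4/3}\norm{F'}_2^{2/3}+\kappa\va_3\norm E_{L^2(B_2)}.
\]
Apply Young's inequality and \eqref{pressest}, choosing $\kappa$ large after $\eps$. It follows that $\norm F_2^2$ is controlled.

Finally, $\zeta(K-\eta_\kappa*\beta)\ge\zeta(K-p(b_+))-C\kappa^{-1}-C_\kappa\norm F_2$. Using $\va_3\ls1$, we deduce
\[
\int\zeta^2(p(\rho)-K)_+\ls\int\zeta^2(p(\rho)-K)_+(K-\eta_\kappa*\beta)+\kappa^{-1}\va_3^2+C_\kappa\va_3\norm F_2.
\]
By \eqref{pressest} with $\kappa$ large, the left-hand side is controlled as well.
\end{proof}

It remains to show that $\sigma$ is small when the dissipation is small.

\begin{lemma}\label{rigid}
For every $\sigma_0>0$ there is $\delta_0>0$ such that $\int_{I^*}\norm{\na u}_2^2\,dt\le\delta_0$ implies $\sigma\le\sigma_0$.
\end{lemma}
\begin{proof}
Otherwise, after translations in $t$ and $x$, there are solutions $(\rho_n,u_n,E_n)$ on a fixed interval $I^*$, associated with translates of $b$, such that
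\begin{equation}\label{contra}
\E_n\le M,\qquad\int_{I^*}\norm{\na u_n}_2^2\,dt\to0,\qquad\int_{I^*}\!\int_{B_1(0)}(\en_n+|u_n|^2)\ge\sigma_0.
\end{equation}
We pass to subsequences freely. The translated profiles and steady states converge in $C^\infty_{\rm loc}$, and we denote their limits again by $b,\rho_s,\phi_s$. These satisfy \eqref{doping} and \eqref{state}. By Sobolev's inequality, $u_n\to0$ in $L^2(I^*;H^1_{\rm loc})$. Hence $m_n$ and $m_n\otimes u_n$ tend to zero in $L^1(I^*;L^1_{\rm loc})$.

Fix $K$ and $\kappa$. By \eqref{ren}, the functions $\eta_\kappa*F_n$ and $\eta_\kappa*\beta_n$ are locally uniformly precompact, and their limits do not depend on $t$. By \eqref{pressest},
\[
\limsup_n\int\chi\norm{F_n-\eta_\kappa*F_n}_2^2\,dt\le C_K\kappa^{-1/2}.
\]
So $\min\{p(\rho_n),K\}$ is precompact in $L^2_{\rm loc}$, with limits independent of $t$. A diagonal argument in $K$ gives $\rho_n\to\rho(x)$ a.e. Since $\gamma>3/2$, the convergence also holds in $L^{3/2}(I^*;L^{3/2}_{\rm loc})$. By \eqref{local}, \eqref{per} and the Aubin-Lions lemma, $E_n\to E$ strongly in $L^2_{\rm loc}$ and weakly in $L^3_{\rm loc}$. The limit has finite energy and $\diver E=\rho-\rho_s$, so $E$ is independent of $t$ too.

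We now exclude concentration of the pressure. By Fatou's lemma, the averages $\av{p(\rho_n)}_\chi/\av1_\chi$ converge weakly to $p(\rho)+\nu$, where $\nu\ge0$ is a Radon measure. The momentum equation gives $\na(p(\rho)+\nu)=\rho(\na\phi_s+E)\in L^1_{\rm loc}$, so $\nu\in L^1_{\rm loc}$. The averages of $(p(\rho_n)-K)_+$ converge to a measure that dominates $\nu$. Passing to the limit in \eqref{pressest}, we find
\[
\int\zeta^2\big(K-\eta_\kappa*\min\{p(\rho),K\}\big)\nu\le C_K\kappa^{-1/2}.
\]
Letting $\kappa\to\infty$ gives $\int\zeta^2(K-p(\rho))_+\nu=0$. This holds for all large $K$ and all centers, so $\nu=0$.

Lemma \ref{static} now yields $\rho=\rho_s$ and $E=0$. By Scheff\'e's lemma, $p(\rho_n)$ converges in $L^1(\chi\,dt\,dx)$ on bounded sets. As $H_n\ls1+p(\rho_n)$, we get $\int\chi\int_{B_1}\en_n\,dt\to0$. Since $\chi>0$ on $I^*$ and $\E_n\le M$, the factor $\chi$ can be removed. This contradicts \eqref{contra}.
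\end{proof}

\subsection{Proof of Proposition \ref{key}}

Take $\eps=1/12$ in Lemma \ref{high}, and insert Lemma \ref{low} and \eqref{uH1}. If $\sigma\le\sigma_0$ with $\sigma_0$ small, we obtain
\begin{equation}\label{step}
\int_I\!\int W\en\le\frac16\int_{I^*}\!\int W\en+C\int_{I^*}\!\int w|\na u|^2.
\end{equation}
Let $\delta_0$ be given by Lemma \ref{rigid}, and cut $(T_0,T_1)$ into consecutive intervals $I$ of length $\tau$. Then \eqref{step} holds unless $I^*\not\subset(T_0,T_1)$ or the dissipation on $I^*$ exceeds $\delta_0$. By \eqref{EI}, there are at most $3+3M/(\mu\delta_0)$ exceptional intervals. Each contributes at most $\tau\esssup\E_\alpha$. We sum over all intervals, and note that each time lies in at most three of the $I^*$. The first term on the right of \eqref{step} is then absorbed, which proves \eqref{keyest}.\hfill$\Box$

\subsection{Proof of Proposition \ref{classical}}

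Local existence and uniqueness follow from the usual iteration \cite{MN}, with $E$ determined by $\pa_tE=-Qm$. A direct computation gives
\[
\pa_t\en+\diver J+\mu|\na u|^2+(\mu+\mu')|\diver u|^2=E\cdot(m-Qm).
\]
This implies \eqref{LEI}. It also implies \eqref{EI}, because $E$ is a gradient and $m-Qm$ is divergence free.

It suffices to prove \eqref{transfer} as long as $\N\le\delta^2$, with $\delta$ small. We write
\begin{equation}\label{smooth}
\pa_t\varrho+\diver(\rho_su)=-\diver(\varrho u),\qquad\pa_tu+\na(a\varrho)-\rho_s^{-1}Lu-E=G,
\end{equation}
where $G=-u\cdot\na u-\na(h(\rho)-h(\rho_s)-a\varrho)+(\rho^{-1}-\rho_s^{-1})Lu$. Put
\[
D=\norm\varrho_{H^k}+\norm u_{H^{k+1}},\qquad D_-=\norm\varrho_{H^{k-1}}+\norm u_{H^k}+\norm E_2.
\]
Then $\norm G_{H^{k-1}}\ls\delta D$ and $\norm E_{H^k}\ls D_-$.

Apply $\pa^l$, $|l|=k$, to \eqref{smooth}, and multiply by $a\pa^l\varrho$ and $\rho_s\pa^lu$. The leading acoustic terms cancel, and every linear term with a derivative on a coefficient is $O(DD_-)$. We integrate by parts once in the terms $u\cdot\na\pa^l\varrho$ and $\pa^lG$, and obtain
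\[
\frac d{dt}\sum_{|l|=k}\int\big(a|\pa^l\varrho|^2+\rho_s|\pa^lu|^2\big)+c\norm{\na^{k+1}u}_2^2\ls DD_-+D_-^2+\delta D^2.
\]
Testing the second equation with $\na\pa^l\varrho$, $|l|=k-1$, and using $\norm{\pa_t\varrho}_{H^{k-1}}\ls\norm u_{H^k}$, gives
\[
\frac d{dt}\sum_{|l|=k-1}\int\pa^lu\cdot\na\pa^l\varrho+c\norm{\na^k\varrho}_2^2\ls\norm{\na^{k+1}u}_2^2+DD_-+D_-^2+\delta D^2.
\]
By interpolation, $D_-\le\eps D+C_\eps\E^{1/2}$. Add to the first functional a small multiple of the second and a large multiple of the nonincreasing function $\E$. The result $\mathcal F$ satisfies $\mathcal F\simeq\N$ and $\mathcal F'+c\mathcal F\ls\E$. This gives \eqref{transfer}, and a continuity argument gives global existence.\hfill$\Box$

\section{Time decay with random doping profile}\label{s4}

Let $b$ be given by \eqref{random}. Every site with $X_z=1$ is a pin for $R_0=1/2$ and some $c_0>0$, because $\varphi$ is not invariant in any direction. Randomness enters only through the next lemma.

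\begin{lemma}\label{prob}
Almost surely the following hold.
\begin{enumerate}
\item[(a)] There is an admissible weight with $\omega\ge c\log^{-2/3}(2+|x|)$ and $\sup_{R\ge1}R^{-3}\int_{B_R(0)}\omega^{-3}<\infty$.
\item[(b)] For every large integer $R$, there is a ball $B_R(x_R)\subset\{|x|\le\exp(C_0R^3)\}$ on which $b=\bar b$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Call a lattice cube \emph{sparse} if the fraction of its sites with $X_z=1$ is less than $q/2$. By Hoeffding's inequality, a cube of side $2^j$ is sparse with probability at most $\exp(-c8^j)$. Let $r^*(z)$ be the largest $2^j$, $j\ge1$, such that $z$ lies in a lattice cube of side $2^j$ containing a sparse cube of side $2^{j-1}$. Put $r^*(z)=1$ if there is no such $j$. The field $r^*$ is stationary, and $\mathbb E\exp(c'r^*(0)^3)<\infty$ by a union bound. By the Borel-Cantelli lemma and the maximal ergodic theorem, almost surely
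\begin{equation}\label{rstar}
r^*(z)\ls\log^{1/3}(2+|z|),\qquad\sup_{R\ge1}R^{-3}\sum_{|z|\le R}r^*(z)^8<\infty.
\end{equation}

Mark each dyadic lattice cube that has a sparse child. Each cell lies in only finitely many marked cubes. Partition $\R^3$ into the maximal marked cubes and the remaining cells. None of these is sparse, since otherwise its parent would be marked. The side $r$ of these cubes is at most $r^*$, so it satisfies \eqref{rstar}.

Let $\mathcal M$ be the Hardy-Littlewood maximal operator, and define
\[
\omega=(\mathcal Mr^8)^{-1/4}.
\]
Then $\omega\le r^{-2}$ a.e. Since $r$ is constant on cells, $\mathcal Mr^8$ is comparable to the supremum of the averages over radii $\ge1$. Hence $\omega$ is tempered. We use the first bound in \eqref{rstar} for radii $\le\av x$ and the second for larger radii, and find $\mathcal Mr^8\ls\log^{8/3}(2+|x|)$. By the Coifman-Rochberg theorem, $\omega^{-2}$ and $\omega^{-3}$ belong to $A_1$. In particular, the averages of $\omega^{-3}$ over $B_R(0)$ are bounded.

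(b) For large $R$, the ball of radius $\exp(C_0R^3)$ contains at least $\exp(C_0R^3)$ disjoint lattice cubes of side $2R+2$. If $C_0$ is large, each of them is free of dopants with probability at least $\exp(-C_0R^3/2)$. Independence and the Borel-Cantelli lemma finish the proof.
\end{proof}

We fix such a profile and such a weight $\omega$ for the rest of this section.

\subsection{Propagation of a spatial moment}

In this subsection $\gamma\ge3$. Then $\rho$ is uniformly locally in $L^3$, so \eqref{uH1} gives, for every tempered $W$,
\begin{equation}\label{mL2}
\norm m_{0,W}^2\ls\norm u_{1,W}^2\ls\int W(\en+|\na u|^2).
\end{equation}

\begin{lemma}\label{flux}
Every weak solution with $\E(0)\le M$ satisfies $\int_0^t\norm J_1\,d\tau\ls1+t$.
\end{lemma}
\begin{proof}
By \eqref{uH1}, the integral of $\norm u_{H^1}^2$ over unit time intervals is bounded. Also $\norm\varrho_2+\norm\varrho_3\ls1$. We have $|J|\ls\rho|u|^3+(|\varrho|+H+|\na u|)|u|$, and
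\[
\int\rho|u|^3\le\norm{\sqrt\rho\,u}_2\Big(\int\rho|u|^4\Big)^{1/2}\ls\norm u_{H^1}^2,\qquad\int H|u|\ls\norm H_1^{1/3}\norm H_{4/3}^{2/3}\norm u_6.
\]
So it suffices to bound $\iint H^{4/3}$ on unit time intervals. This is the usual improved pressure estimate \cite{L}, which we recall.

Let $\beta\ge0$ be a $C^1$ function that vanishes for $\rho\le2b_+$ and equals $\rho^{\gamma/3}$ for $\rho\ge3b_+$. We truncate it at a large height, keeping $|\beta|+|\rho\beta'|\ls\rho^{\gamma/3}$. Then $\beta(\rho)$ is bounded in $L^1\cap L^3$, uniformly in the truncation. So $\Psi=\mathcal R_1\beta(\rho)$ is bounded in $H^1\cap W^{1,3}$, and the renormalized equation gives $\norm{\pa_t\Psi}_2\ls\norm u_{H^1}$. Test \eqref{mom} with $\Psi$ over a unit interval, and use
\[
\norm m_2\ls\norm u_{H^1},\qquad\norm{m\otimes u}_{3/2}\ls\norm u_{H^1}^2,\qquad\norm m_{L^2+L^{3/2}}+\norm{\varrho E}_{6/5}+\norm P_{L^1+L^2}\ls1.
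\]
The last bound controls $\int P\,\eta_1*\beta(\rho)$, and we obtain $\iint P\beta(\rho)\ls1$. Removing the truncation bounds $\iint\rho^{4\gamma/3}1_{\rho\ge3b_+}$. By \eqref{Hsize}, this bounds $\iint H^{4/3}$.
\end{proof}

\begin{lemma}\label{moment}
There is $\alpha\in(0,\min\{\vartheta,1\}]$ such that the solutions in Theorem \ref{main}(ii) satisfy $\E_\alpha(t)\ls1+t$ for a.e. $t$.
\end{lemma}
\begin{proof}
By Lemma \ref{flux} and \eqref{mL2}, the inequality \eqref{LEI} extends to bounded Lipschitz functions $\psi\ge0$. Take first $\psi=w_n=\min\{w,n\}$. These weights are tempered and in $A_2$, uniformly in $n$. By \eqref{mL2},
\[
\Big|\int w_nE\cdot(m-Qm)\Big|\le\frac\mu2\int w_n|\na u|^2+C\int w_n\en.
\]
Gronwall's lemma and the limit $n\to\infty$ show that
\[
y(T):=\esssup_{(0,T)}\E_\alpha+\int_0^T\!\!\int w|\na u|^2<\infty,
\]
and that \eqref{LEI} holds with $\psi=w$.

We now estimate the Coulomb term more carefully. The field $m-Qm$ is divergence free, and $|\na w|\le\alpha w/\av x$. We integrate by parts, and use Lemma \ref{A2}, the fact that $W\in A_2$, and \eqref{mL2}:
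\begin{align*}
\Big|\int wE\cdot(m-Qm)\Big|&=\Big|\int\Phi\na w\cdot(m-Qm)\Big|\le\alpha\Big(\int\frac{w\Phi^2}{\omega\av x^2}\Big)^{1/2}\Big(\int W|m-Qm|^2\Big)^{1/2}\\
&\ls\alpha\norm E_{0,W}\norm m_{0,W}\ls\alpha\int\big(W\en+w|\na u|^2\big).
\end{align*}
The same bound justifies the integration by parts, by cutoff and dominated convergence. By Proposition \ref{key}, the time integral of the last expression is at most $C\alpha y(T)$. Since $|\na w|\le1$, Lemma \ref{flux} and \eqref{LEI} give
\[
y(T)\le C(1+T)+C\alpha y(T),
\]
with $C$ independent of $\alpha$. We choose $\alpha$ so that $C\alpha\le1/2$.
\end{proof}

\subsection{Linear lower bound}

We use the following forms on complex vector fields in $H^1$:
\begin{gather*}
(u,v)=\int\rho_su\cdot\bar v,\qquad\mathsf A(u,v)=\int\big(\mu\na u:\na\bar v+(\mu+\mu')\diver u\diver\bar v\big),\\
\mathsf K(u,v)=\int\big(a\diver(\rho_su)\diver(\rho_s\bar v)+Q(\rho_su)\cdot Q(\rho_s\bar v)\big),\qquad T_z=z(\cdot,\cdot)+\mathsf A+z^{-1}\mathsf K.
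\end{gather*}
The linearization of \eqref{smooth} is
\[
\pa_tu=\rho_s^{-1}Lu-\na(a\diver E)+E,\qquad\pa_tE=-Q(\rho_su).
\]
It is dissipative for the norm $\norm{(u,E)}_*^2=\int(\rho_s|u|^2+a|\diver E|^2+|E|^2)$, where $E$ is a gradient. Moreover, $T_z$ is coercive for $\operatorname{Re}z>0$. By the Lumer-Phillips theorem, the linearized system generates a contraction semigroup $\mathcal S(t)$.

\begin{Proposition}\label{jensen}
There are $\lambda_0,c,C>0$ with the following property. Let $u_0\in H^1$ be real, with $\diver(\rho_su_0)=0$, $(u_0,u_0)=1$ and $\mathsf A(u_0,u_0)\le\lambda$, where $0<\lambda\le\lambda_0$. Then
\[
\norm{\mathcal S(t)(u_0,0)}_*\ge ce^{-C\lambda t}\quad\text{for all }t\ge0.
\]
\end{Proposition}
\begin{proof}
Let $g(t)=(u(t),u_0)$, where $u(t)$ is the velocity component of $\mathcal S(t)(u_0,0)$. The Laplace transform of $g$ is $F(z)=(u_z,u_0)$, where $T_z(u_z,\cdot)=(u_0,\cdot)$.

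\emph{Step 1: continuation of $F$.} For $u\in H^1$ write
\[
\mathsf n=(u,u),\qquad\mathsf a=\mathsf A(u,u),\qquad\mathsf k=\mathsf K(u,u)/|z|^2,
\]
so that $T_z(u,u)=z\mathsf n+\mathsf a+\bar z\mathsf k$. Let $u^1$ be the $(\cdot,\cdot)$-orthogonal projection of $u$ onto gradients. Then $\diver(\rho_su^1)=\diver(\rho_su)$. Hence $\mathsf K(u,u^1)=\mathsf K(u,u)$, and elliptic estimates give $\norm{u^1}_{H^1}^2\ls\mathsf K(u,u)$. It follows that
\[
|T_z(u,u^1)|\ge|z|\big(\mathsf k-C|z|^2\mathsf k-C\sqrt{\mathsf a\mathsf k}\big).
\]
So if $r_0$ is small and $0<|z|<r_0$, then
\begin{equation}\label{ka}
\mathsf k\le C_1\mathsf a+4|z|^{-1}|T_z(u,u^1)|.
\end{equation}

Let such a $z$ be non-real, and suppose that $\norm{u_j}_{H^1}=1$ and $T_z(u_j,\cdot)\to0$. The imaginary part of $T_z(u_j,u_j)$ gives $\mathsf n=\mathsf k+o(1)$. The real part and \eqref{ka} then give $\mathsf a\le2C_1r_0\mathsf a+o(1)$. For small $r_0$ this forces $\mathsf a,\mathsf n\to0$, a contradiction. Thus $T_z$ is bounded below, and so is its adjoint $T_{\bar z}$. Hence $T_z$ is invertible, and $F$ is holomorphic on $\{|z|<r_0\}\setminus(-r_0,0]$, with $F(\bar z)=\overline{F(z)}$.

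\emph{Step 2: the sign of $\im F$.} Take $u=u_z$. Since $(u_0,u^1)=0$, \eqref{ka} gives $\mathsf k\le C_1\mathsf a$. Also
\[
\overline{F}=z\mathsf n+\mathsf a+\bar z\mathsf k,\qquad|F|\le\sqrt{\mathsf n},
\]
so that $\mathsf a\le2\sqrt{\mathsf n}+2r_0\mathsf n$. Testing with $u_0$, for which $\mathsf K(\cdot,u_0)=0$, gives $1\le r_0\sqrt{\mathsf n}+\sqrt{\lambda_0\mathsf a}$. If $r_0$ and $\lambda_0$ are small, the last two inequalities force $\mathsf n\ge(8C_1)^2$. Then $\mathsf k\le C_1\mathsf a\le\mathsf n/2$, and
\[
-\im F/\im z=\mathsf n-\mathsf k\ge\tfrac12|F|^2.
\]
In particular $|F|\le2/|\im z|$. Lemma \ref{A3} with $r=r_0/2$ now yields
\begin{equation}\label{stieltjes}
F(z)=\int_{[0,r/2]}\frac{d\nu(y)}{z+y}+F_0(z),
\end{equation}
where $\nu\ge0$ has mass at most $6$, and $F_0$ is holomorphic with $|F_0|\le C$ on $|z|<r/4$.

\emph{Step 3: the mass of $\nu$ near zero.} The form $T_\lambda$ is an inner product. Hence
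\[
1=|T_\lambda(u_\lambda,u_0)|^2\le T_\lambda(u_\lambda,u_\lambda)T_\lambda(u_0,u_0)\le2\lambda F(\lambda).
\]
By \eqref{stieltjes}, $\frac12\le\nu([0,100\lambda])+\frac6{100}+C\lambda$. So $\nu([0,100\lambda])\ge1/4$ if $\lambda_0$ is small.

\emph{Step 4: return to the time variable.} Let $z_0=r/16$. We differentiate \eqref{stieltjes} $n$ times at $z_0$, and use Cauchy's estimate for $F_0$ on the circle of radius $2z_0$ about $z_0$. This gives
\[
\int_0^\infty\frac{z_0^{n+1}\tau^n}{n!}e^{-z_0\tau}g(\tau)\,d\tau=\frac{(-1)^nz_0^{n+1}}{n!}F^{(n)}(z_0)\ge\frac14\Big(1+\frac{100\lambda}{z_0}\Big)^{-n-1}-C2^{-n}.
\]
The kernel on the left is a probability density. If $n\ge6z_0t$, its mass on $[0,t]$ is at most $(z_0t)^{n+1}/(n+1)!\le2^{-n}$. Moreover $|g|\le1$, and $|g(\tau)|\le\norm{\mathcal S(t)(u_0,0)}_*$ for $\tau\ge t$. Therefore
\[
\norm{\mathcal S(t)(u_0,0)}_*\ge\tfrac14(1+100\lambda/z_0)^{-n-1}-(C+1)2^{-n}.
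\]
We take $100\lambda_0\le z_0/2$ and $n=n_0+\lceil6z_0t\rceil$ with $n_0$ large. The second term is then at most half of the first, and the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Part (i) follows from Proposition \ref{key} with $\alpha=0$, the inequality \eqref{EI}, and Lemma \ref{prob}(a).

For (ii), we replace $\E$ by its nonincreasing right-continuous representative. Proposition \ref{key} with $\alpha=0$ and the strong energy inequality give
\[
\int_t^\infty\!\!\int\omega\en\le C\E(t)\quad\text{for all }t\ge0.
\]
Fix $T\ge1$ and $R\ge1$, and split $\R^3$ at $|x|=\exp(R^3)$. By Lemmas \ref{prob}(a) and \ref{moment}, for a.e. $t\le T$,
\[
\E(t)\le CR^2\int\omega\en(t)+CT\exp(-\alpha R^3).
\]
Integrate over $(t,t+C_2R^2)\subset(0,T)$ with $C_2$ large, and use the monotonicity of $\E$. We obtain
\[
\E(t+C_2R^2)\le\tfrac12\E(t)+CT\exp(-\alpha R^3).
\]
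Iterating gives $\E(T)\ls\exp(-cT/R^2)+T\exp(-\alpha R^3)$. The choice $R=T^{1/5}$ proves \eqref{upper}.

The upper bound in (iii) follows from (ii) and \eqref{transfer}, after decreasing $c$. For the lower bound, let $t$ be large, put $R=\lceil t^{1/5}\rceil$, and take the ball $B_R(x_R)$ of Lemma \ref{prob}(b). Fix a nonzero divergence free field $\xi\in C_c^\infty(B_{1/2})$, and set
\[
u_0=c_R\,\rho_s^{-1}\,\xi\big((x-x_R)/R\big),\qquad\text{with $c_R$ chosen so that }(u_0,u_0)=1.
\]
By \eqref{screen}, $|\na\rho_s|\ls e^{-cR}$ on the support of $u_0$. Hence
\[
\diver(\rho_su_0)=0,\qquad\mathsf A(u_0,u_0)\ls R^{-2},\qquad\norm{u_0}_{H^k}\ls1.
\]
Let $\delta=\exp(-C_3R^3)$. If $C_3$ is large, the datum $(\rho_s,\delta u_0)$ belongs to $\mathcal D$, and its solution satisfies $\N\ls\delta^2$ for all times. By \eqref{smooth}, this solution $(u,E)$ solves the linearized system with the source $(G,-Q(\varrho u))$. The $\norm\cdot_*$ norm of the source is $O(\delta^2)$. Duhamel's formula and Proposition \ref{jensen} give
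\[
\norm{(u,E)(t)}_*\ge c\delta\exp(-Ct/R^2)-Ct\delta^2.
\]
Since $t\le R^5$, the first term dominates when $C_3$ is large. As $\N\gtrsim\E\simeq\norm{(u,E)}_*^2$, we conclude that both $\E(t)$ and $\N(t)$ are at least $\exp(-Ct^{3/5})$.\hfill$\Box$

\section{Criterion for exponential decay}\label{s5}

We now prove Theorem \ref{criterion}. If \eqref{G} holds, every site is a pin, so $\omega=1$ is admissible. Proposition \ref{key} with $\alpha=0$ gives $\int_0^\infty\E\,dt\le C\E(0)$. Under the strong energy inequality, $y(t)=\int_t^\infty\E\,d\tau$ satisfies $y\le C\E=-Cy'$ a.e. Hence $y(t)\le C\E(0)e^{-t/C}$. Since $\E(t)\le y(t-1)$ for a.e. $t\ge1$, part (i) follows.

Suppose now that \eqref{G} fails. Then there are arbitrarily large balls on which some $\pa_\n b$ is arbitrarily small in $L^2$. By \eqref{screen}, for every $\ell\ge1$ there are a direction $\n$ and a ball of radius $\ell^3$ on which $|\pa_\n\rho_s|\le\ell^{-3}$. Use coordinates $(x',x_3)$ centered in this ball, with $\n$ along the $x_3$-axis. Set
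\[
u_0=c_\ell\,\eta_1(x'/\ell,x_3/\ell^3)\,\n,\qquad\int\rho_s|u_0|^2=2M,\qquad\rho_su_0=g\n.
\]
Then $c_\ell\simeq\ell^{-5/2}$, and
\[
\norm{u_0}_{W^{1,\infty}}+\norm{\na u_0}_{H^k}\ls\ell^{-1},\qquad\norm{\pa_3g}_2+\norm{\pa_3g}_\infty\ls\ell^{-3}.
\]
Split the Fourier variable $(\xi',\xi_3)$ at $|\xi'|=\ell^{-2}$. Since $g$ is supported in $|x'|\le\ell$,
\[
\norm{Q(g\n)}_2\ls\ell^2\norm{\pa_3g}_2+\norm{\hat g}_{L^2(|\xi'|\le\ell^{-2})}\ls\ell^{-1}.
\]

Consider any weak solution starting from $(\rho_s,u_0)$. The quantities $m\otimes u$, $\Pi$ and $\varrho E$ are bounded in $L^1$, and $\varrho$ is bounded in $L^1+L^2$. So \eqref{per} gives
\[
\frac d{dt}\int m\cdot u_0=\int a\varrho\,\pa_3g+\int E\cdot Q(g\n)+\int\rho_sf\cdot u_0=O\big(\ell^{-1}(1+\norm{\na u}_2)\big).
\]
Thus $\int m(t)\cdot u_0=2M+o(1)$ as $\ell\to\infty$, uniformly for $t\le T$. On the other hand,
\[
\Big(\int m\cdot u_0\Big)^2\le2\E(t)\int\rho|u_0|^2=2\E(t)(2M+o(1)).
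\]
Therefore $\E(t)\ge M-o(1)$. Finally $\N(0)\le C_*M+o(1)$ with $C_*$ independent of $M$, which gives the last assertion of (ii).\hfill$\Box$

\appendix
\section{Analytic tools}

We use the following facts on Muckenhoupt weights; see \cite[Chapter V]{S}.
\begin{itemize}
\item The class $A_1$ is closed under maxima and geometric means, and it contains $\av x^{-l}$ uniformly for $0\le l\le2$. Reciprocals of $A_1$ weights are in $A_2$.
\item If $W\in A_2$, then $Q$ is bounded on $L^2(W)$. Moreover, $\int_VW\gtrsim(|V|/|\mathcal C|)^2\int_{\mathcal C}W$ for every measurable subset $V$ of a cube $\mathcal C$.
\item If $0<\mathcal Mg<\infty$ a.e. and $0<\theta<1$, then $(\mathcal Mg)^\theta\in A_1$ (Coifman and Rochberg \cite{CR}).
\end{itemize}

A weight $W>0$ is \emph{tempered} if $W(x)\le C\av{x-y}^CW(y)$ for all $x,y$. Fix $\zeta\in C_c^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_1$. For $k\in\Z$ we define
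\begin{equation}\label{norm}
\norm g_{k,W}^2=\sum_{z\in\Z^3}W(z)\norm{\zeta(\cdot-z)g}_{H^k}^2.
\end{equation}
Larger cutoffs give equivalent norms, and $\norm g_{0,W}^2\simeq\int W|g|^2$.

\begin{lemma}\label{A1}
Let $W$ be tempered, $k,l\in\Z$ and $\psi\in C_b^\infty$. Then
\begin{gather*}
\norm{\na g}_{k-1,W}+\norm{\psi g}_{k,W}+\norm{\eta*g}_{l,W}+\norm{\mathcal A^{-1}g}_{k+2,W}\ls\norm g_{k,W},\\
\norm{g-\eta*g}_{k,W}\ls\norm{\na g}_{k,W}.
\end{gather*}
If moreover $W\in A_2$ and $k$ is even, then $\norm{Qg}_{k,W}\ls\norm g_{k,W}$.
\end{lemma}
\begin{proof}
Apart from those for $\mathcal A^{-1}$ and $Q$, the estimates are local. The operator $\mathcal A:H^{k+2}\to H^k$ is an isomorphism, and conjugation by $\exp(\eps\av{x-z})$ changes it by $O(\eps)$. So for small $\eps$, the operator $\zeta(\cdot-z)\mathcal A^{-1}\zeta(\cdot-z')$ has norm $O(e^{-\eps|z-z'|})$ from $H^k$ to $H^{k+2}$. Schur's test gives the bound for $\mathcal A^{-1}$. The same argument for $1-\Delta$ shows that $\norm g_{k,W}\simeq\norm{(1-\Delta)^{k/2}g}_{L^2(W)}$ for even $k$. Since $Q$ commutes with $1-\Delta$, the last claim follows.
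\end{proof}

The next lemma is a Hardy inequality in which the loss of $\omega$ is compensated by the gain in Sobolev's inequality.

\begin{lemma}\label{A2}
Suppose that $\sup_{R\ge1}R^{-3}\int_{B_R(0)}\omega^{-3}<\infty$. Then, uniformly in $0\le\alpha\le1$,
\[
\int\av x^{\alpha-2}\omega^{-1}\Phi^2\ls\int\av x^\alpha\omega|\na\Phi|^2\quad\text{for }\Phi\in L^6\cap H^1_{\rm loc}.
\]
\end{lemma}
\begin{proof}
Let $\Omega_0=B_2(0)$ and $\Omega_j=\{2^{j-1}<|x|<2^{j+1}\}$ for $j\ge1$. Let $[g]_j$ be the mean of $g$ over $\Omega_j$, and put $g_j=2^j[\omega|\na\Phi|^2]_j^{1/2}$. By H\"older's inequality and the hypothesis,
\[
[\omega^{-1}\Phi^2]_j\ls[|\Phi|^3]_j^{2/3},\qquad2^j[|\na\Phi|^{3/2}]_j^{2/3}\ls g_j.
\]
We have $[\Phi]_j\to0$, because $\Phi\in L^6$. The Sobolev-Poincar\'e inequality $W^{1,3/2}\subset L^3$ on the overlapping sets $\Omega_j$ therefore gives $[|\Phi|^3]_j^{1/3}\ls\sum_{i\ge j}g_i$. Hence the left-hand side of the lemma is bounded by a multiple of
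\[
\sum_j2^{j(1+\alpha)}\Big(\sum_{i\ge j}g_i\Big)^2\ls\sum_j2^{j(1+\alpha)}g_j^2\ls\int\av x^\alpha\omega|\na\Phi|^2.\qedhere
\]
\end{proof}

Finally, we need a local form of the Herglotz representation.

\begin{lemma}\label{A3}
Let $F$ be holomorphic on $\{|z|<2r\}\setminus(-2r,0]$, with $F(\bar z)=\overline{F(z)}$. Suppose that $\im F\le0$ and $|F|\le2/\im z$ for $\im z>0$. Then \eqref{stieltjes} holds for $|z|<r/4$, $z\notin(-r/4,0]$. Here $\nu\ge0$ has mass at most $6$, and $F_0$ is holomorphic on $|z|<r/4$ and bounded there by a constant depending only on $r$.
\end{lemma}
\begin{proof}
For $0<\eps<r$, put $F_\eps(z)=(r^2-z^2)F(z\pm i\eps)$ when $\pm\im z>0$. On $|z|=r$ we have $|r^2-z^2|=2r|\im z|$, so $|F_\eps|\le4r$ there. Cauchy's formula on the two half discs gives, for non-real $z$ with $|z|<r$,
\[
F_\eps(z)=\frac1{2\pi i}\oint_{|z'|=r}\frac{F_\eps(z')}{z'-z}\,dz'+\int_{-r}^r\frac{d\nu_\eps(x)}{z-x},\qquad d\nu_\eps=-\frac1\pi(r^2-x^2)\im F(x+i\eps)\,dx\ge0.
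\]
By Cauchy's theorem, the mass of $\nu_\eps$ is $\frac1{2\pi i}\oint F_\eps\le4r^2$. Let $\eps\to0$ along a subsequence. The limit measure $\nu_0$ is carried by $[-r,0]$, since $F$ is real on $(0,2r)$. Divide by $r^2-z^2$, and use
\[
\frac1{(r^2-z^2)(z-x)}=\frac1{(r^2-x^2)(z-x)}+\frac{z+x}{(r^2-z^2)(r^2-x^2)}\quad\text{for }-r/2\le x\le0.
\]
Let $\nu$ be the reflection of $(r^2-x^2)^{-1}\nu_0|_{[-r/2,0]}$. Its mass is at most $16/3$. All the remaining terms are holomorphic and bounded on $|z|<r/4$, and they form $F_0$.
\end{proof}

\end{document}
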